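\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\Mzn}{\overline{\mathrm{M}}_{0,n}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\PEff}{\overline{\mathrm{Eff}}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Extremal cycles on $\Mzn$ from group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

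\begin{abstract}
We study the loci of dimension at least two that a nontrivial permutation group fixes in the moduli space of stable pointed rational curves. We show that all those meeting the interior are rigid, that none is an effective combination of boundary strata, and we determine exactly which ones span extremal rays of the pseudoeffective cone.
\end{abstract}

\maketitle

\section{Introduction}

The cone $\Eff_d(X)$ of effective $d$-cycles on a projective variety and its closure $\PEff_d(X)$, the pseudoeffective cone, are hard to describe outside the cases of curves and divisors. For the moduli space $\Mzn$ of stable $n$-pointed rational curves, their study has been organized around a conjecture attributed to Fulton.

\begin{conjecture}[{\cite[Question 1.1]{KM96}}]\label{conj}
The $d$-dimensional boundary strata generate $\Eff_d(\Mzn)$.
\end{conjecture}

The first counterexample, due to Keel and Vermeire (\cite{Ver02}), is the surface in $\Mb_{0,6}$ fixed by $(12)(34)(56)$. It is rigid and extremal (see also \cite{HT02}). It has recently been shown that the pseudoeffective cone of divisors is not polyhedral for $n\ge7$ (\cite{Bra26}), and that the conjecture fails for curves when $n$ is large (\cite{Ale26}).

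Less is known in intermediate dimensions. Boundary strata are extremal in $\Eff_d(\Mzn)$ (\cite{CC15,Sch15,Bla22}). Schaffler obtained counterexamples to Conjecture \ref{conj} by lifting Keel--Vermeire divisors to the boundary, and found surfaces in $\Mb_{0,7}$ outside the cone spanned by these lifts and the strata (\cite{Sch15}). In positive genus there are many more examples of extremal cycles (\cite{CC15,Mul20,Cho26}).

\subsection{Aim of this paper}

For $G\le S_n$, let $\Mzn^G$ be the closure of the $G$-fixed locus in the interior $\M_{0,n}$. Moon and Swinarski proved that if $G$ is cyclic and $\Mzn^G$ is a curve, then this curve is movable and is an effective sum of one-dimensional strata (\cite[Theorem 1.2]{MS14}). They verified the latter property for dihedral groups when $n\le12$. The Keel--Vermeire surface behaves in the opposite way. Our aim is to decide what happens for every group and in every dimension $d\ge2$. We do not treat the remaining one-dimensional loci.

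\subsection{Main result}

Write $[n]=\{1,\dots,n\}$ and consider the following condition on $G\le S_n$.
\begin{itemize}
\item[$(*)$] $G$ is not cyclic of composite order, and no two non-free orbits of $G$ on $[n]$ are isomorphic as $G$-sets.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $G\le S_n$ be nontrivial, and let $Z$ be an irreducible component of $\Mzn^G$ of dimension $d\ge2$.
\begin{enumerate}
\item (Lemma \ref{lem:galois}) All components of $\Mzn^G$ are numerically equivalent.
\item (Theorem \ref{thm:strata}) $Z$ is not numerically equivalent to an effective combination of boundary strata. Neither is any subvariety of $Z$ that has dimension at least two and meets $\M_{0,n}$.
\item (Corollary \ref{cor:rigid}) If $W$ is a $d$-dimensional subvariety meeting $\M_{0,n}$ and $[Z]-\epsilon[W]$ is pseudoeffective for some $\epsilon>0$, then $W$ is a component of $\Mzn^G$. In particular, $Z$ is rigid.
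\item (Theorem \ref{thm:class}) $[Z]$ spans an extremal ray of $\PEff_d(\Mzn)$ if and only if $(*)$ holds. The same is true for $\Eff_d(\Mzn)$.
\end{enumerate}
\end{theorem}

The starting point is that the cross-ratios of a quadruple $S$ and of $gS$ agree on $Z$ for $g\in G$. Hence a product of two nef divisors vanishes on $[Z]$, and on every summand of $[Z]$. Confining summands by such a vanishing is a method of Chen and Coskun (\cite{CC15}; see also \cite{Cho26}). We show that in dimension at least two the vanishing forces the symmetry back, except over boundary strata of a special combinatorial type. The reason is a classical property of Bol's web (see \cite{PP15} for this web): the five cross-ratio directions at a point of $\M_{0,5}$ determine that point. This argument is infinitesimal, so it applies to positive currents, and thus to pseudoeffective classes.

\subsection{Cyclic group case}

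For cyclic $G$, condition $(*)$ says that $|G|$ is a prime $p$ and that at most one marked point is fixed. This gives extremal $d$-cycles meeting the interior for $n=p(d+1)$ and $n=p(d+1)+1$. The Keel--Vermeire divisor is the case $p=d=2$, $n=6$. To control the boundary we use pullbacks of the class $\kappa_d$, whose pairing with strata was studied by Ramadas (\cite{Ram20}).

\subsection{Non-cyclic group case}

Let $D_k$ be the dihedral group of order $2k$, $k\ge2$. Condition $(*)$ always holds for $S_4$, $A_5$, and $D_k$ with $k$ even. It fails for $D_k$ with $k$ odd exactly when there are two orbits of size $k$, and for $A_4$ exactly when there are two orbits of size $4$. Whenever $(*)$ fails, we decompose $[Z]$ by reduction modulo a prime. This is the technique of arithmetic breaks, which Castravet and Tevelev introduced for curves (\cite{CT12}).

\subsection{Structure of the paper}

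Section \ref{sec:comp} describes the components of $\Mzn^G$. Section \ref{sec:cur} contains the argument with cross-ratios. Cyclic groups are treated in Section \ref{sec:cyc} and the other groups in Section \ref{sec:dih}. In Section \ref{sec:break} we construct the decompositions and finish the classification.

\section{Components of the fixed locus}\label{sec:comp}

The ground field is $\CC$ unless stated otherwise. The Chow ring of $\Mzn$ is generated by boundary divisors, and numerical and homological equivalence agree (\cite{Kee92}). For $S\subset[n]$ with $|S|\ge3$, let $\pi_S:\Mzn\to\Mb_{0,S}$ be the forgetful map.

A point of $\M_{0,n}$ is an injection $x:[n]\to\PP^1$ modulo $\PGL_2$. It is fixed by $G\ne1$ if and only if there is a faithful representation $\rho:G\to\PGL_2$ with $x\circ g=\rho(g)\circ x$. Then $G$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and the stabilizer of a point of $\PP^1$ is trivial or a maximal cyclic subgroup.

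Up to conjugation, there are finitely many choices for $\rho$ and for the positions of the non-free orbits. Suppose that $G$ has $m$ free orbits on $[n]$. Each choice gives a component of $\Mzn^G$, parametrized by the positions $t_1,\dots,t_m$ of representatives of the free orbits. The centralizer of $\rho(G)$ is one-dimensional if $G$ is cyclic and finite otherwise, so every component has dimension
\begin{equation}\label{eq:dim}
d=\begin{cases}m-1,&G\text{ cyclic},\\ m,&G\text{ not cyclic}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:galois}
The components of $\Mzn^G$ are conjugate under $\mathrm{Aut}(\CC)$. Hence they are numerically equivalent.
\end{lemma}

\begin{proof}
The second statement follows from the first, as the boundary divisors are defined over $\QQ$. If $G$ is cyclic, a component is determined by the multiplier of a generator at the first fixed marked point, or at either fixed point if none is marked. This is a primitive $|G|$-th root of unity, and all of these are conjugate.

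Suppose that $G$ is not cyclic. The points of $\PP^1$ with nontrivial stabilizer form three orbits. As a $G$-set their union does not depend on $\rho$, since each maximal cyclic subgroup is the stabilizer of exactly two points. By adding marked points, we may therefore assume that all three orbits are marked. Choose generators with $g_1g_2g_3=1$ such that $\langle g_j\rangle$ is the stabilizer of a label $i_j$ in the $j$-th orbit. Their orders $(e_1,e_2,e_3)$ are $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

A component is given by $\rho$ and the fixed points $p_j=x(i_j)$ of $\rho(g_j)$, which lie in distinct orbits. Lift the $\rho(g_j)$ to $\mathrm{SL}_2$ with product $1$. The lifts are unique up to changing two signs. Let $\alpha_j$ be the eigenvalue on the line $p_j$. An irreducible triple in $\mathrm{SL}_2$ with product $1$ is determined up to conjugation by its traces. So $(\rho,p_1,p_2,p_3)$ is determined up to conjugation by
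\[
\xi_j=\alpha_j^2,\qquad \eta=\alpha_1\alpha_2\alpha_3.
\]
Here $\xi_j$ is a primitive $e_j$-th root of unity and $\eta^2=\xi_1\xi_2\xi_3$.

For $(2,2,k)$ with $k$ even, $(2,3,4)$ and $(2,3,5)$, the root $\eta$ has order $2k$, $24$ and $60$ respectively, and it determines the $\xi_j$. So the tuples $(\xi_1,\xi_2,\xi_3,\eta)$ form one Galois orbit. In the other cases they form two orbits: for odd $k$, according to whether $\eta$ has order $k$ or $2k$, and for $(2,3,3)$, according to whether $\xi_3$ is $\xi_2$ or $\xi_2^{-1}$. Replacing $p_2$ by the other fixed point of $\rho(g_2)$ inverts $\alpha_2$ and exchanges these Galois orbits. In these cases it also moves $p_2$ into the $G$-orbit of another $p_j$. Thus only one Galois orbit corresponds to components.
\end{proof}

\begin{remark}
There can be several components. For $(123)(456)\in S_7$ there are two, distinguished by the multiplier at the seventh point. The irreducibility statement in \cite[Theorem 1.2]{MS14} should therefore be read over $\QQ$.
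\end{remark}

\begin{lemma}\label{lem:notprop}
Let $Z$ be a subvariety of dimension $d\ge1$ meeting $\M_{0,n}$. No subvariety of a boundary divisor has class proportional to $[Z]$.
\end{lemma}

\begin{proof}
Let the divisor correspond to $[n]=U\sqcup U^c$. The cross-ratios of quadruples with two points in $U$ and two in $U^c$ determine a point of $\M_{0,n}$, so one of them is nonconstant on $Z$. Enlarge this quadruple to a set $J$ of size $d+3$ with $\pi_J(Z)=\Mb_{0,J}$. Then $\pi_{J*}[Z]\ne0$, while $\pi_J$ maps the divisor into the boundary of $\Mb_{0,J}$.
\end{proof}

\section{Cross-ratios and positive currents}\label{sec:cur}

\subsection{Infinitesimal families}

An \emph{infinitesimal family} over a vector space $V$ is a map $x:[n]\to\CC$ together with linear forms $\dot x_i\in V^*$ such that $\dot x_i=\dot x_j$ whenever $x_i=x_j$. The vectors
\[
(1,x_i,x_i^2,\dot x_i)\in\CC^3\oplus V^*
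\]
define a matroid on $[n]$, with rank function $r_x$. A set of size at most three is independent if and only if $x$ is injective on it. A quadruple $S$ is independent if and only if
\[
\delta^x_S:=\det(1,x_i,x_i^2,\dot x_i)_{i\in S}\in V^*
\]
is nonzero. If $x$ is injective on $S$, then $\delta_S^x$ is the differential of the cross-ratio, up to a nonzero scalar.

\begin{lemma}\label{lem:web}
Let $x$ and $y$ be infinitesimal families over $V$ of rank at least five, with $\delta_S^x\wedge\delta_S^y=0$ for all quadruples $S$. Then either $y=\phi\circ x$ for some $\phi\in\PGL_2$, or $[n]$ is the union of one fiber of one of the two maps and at most two fibers of the other.
\end{lemma}

\begin{proof}
Let $U$ be an $x$-independent set of size five which contains a $y$-independent quadruple. We claim that $U$ is $y$-independent, and that $x|_U$ and $y|_U$ are projectively equivalent.

The linear relations among the vectors $(1,x_i,x_i^2)$, $i\in U$, have coefficients
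\[
c_i=\ell(x_i)\Big/\prod_{j\in U\setminus i}(x_i-x_j),
\]
where $\ell$ is a polynomial of degree at most one. The map $\Lambda_x:\ell\mapsto\sum c_i\dot x_i$ is injective because $U$ is independent, and it sends $z-x_i$ to a nonzero multiple of $\delta^x_{U\setminus i}$. In particular, these five forms are pairwise independent.

If $y$ were not injective on $U$, two of the forms $\delta^y_{U\setminus i}$ would be nonzero and equal up to sign, contradicting the hypothesis. So $\Lambda_y$ is defined. It is nonzero, so at most one $\delta^y_{U\setminus i}$ vanishes. The others are proportional to the corresponding $\delta^x_{U\setminus i}$. Hence $\Lambda_y$ is injective with the same image as $\Lambda_x$, and $\Lambda_y^{-1}\Lambda_x$ sends each $z-x_i$ to a multiple of $z-y_i$. This proves the claim.

Suppose that some quadruple is independent for both families. Enlarge it to a set $U$ as above, so that $y=\phi\circ x$ on $U$. For $i\notin U$, the exchange property gives $u\in U$ such that $(U\setminus u)\cup i$ is $x$-independent. The claim applies to this set too, and gives $y_i=\phi(x_i)$.

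Suppose that there is no such quadruple. By the matroid intersection theorem (\cite{Edm70}), the largest size of a common independent set is the minimum of $r_x(E)+r_y(E^c)$ over $E\subset[n]$. So this sum is at most three for some $E$. Both $E$ and $E^c$ are then nonempty. One has rank one and the other rank at most two, which is the second alternative.
\end{proof}

\subsection{Vertex parts of a current}

Fix $d\ge2$. By a \emph{current} we mean a closed strongly positive current of bidimension $(d,d)$. We use the following facts on a projective manifold (\cite[Chapter III]{Dem}).
\begin{itemize}
\item By weak compactness, every class in $\PEff_d$ is represented by a current. A nonzero current has positive degree.
\item The restriction of a current to a locally closed algebraic subset is a current (Skoda--El Mir). So is its pushforward by a morphism.
\item A current supported on an algebraic set of dimension at most $d$ is a nonnegative combination of the $d$-dimensional components of that set.
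\item At almost every point, the density of a current with respect to its trace measure is a nonzero positive combination of complex $d$-planes.
\end{itemize}

For a stable tree $\Gamma$, let $\M_\Gamma$ be the open stratum. A vertex $v$ of $\Gamma$ defines a partition $P_v$ of $[n]$, with one block for each flag at $v$, and $\Mb_\Gamma=\prod_v\Mb_{0,P_v}$. For each partition $P$ with at least three blocks, choose representatives of the blocks, and let $\pi_P:\Mzn\to\Mb_{0,P}$ be the resulting forgetful map. On $\Mb_\Gamma$, the map $\pi_{P_v}$ is the projection to the factor at $v$.

\begin{definition}
For a current $T$ on $\Mzn$, let $T_\Gamma$ be its restriction to $\M_\Gamma$. The \emph{vertex part} $T_P$ is the sum of $\pi_{P*}T_\Gamma$ over all $\Gamma$ having a vertex with partition $P$.
\end{definition}

The current $T_P$ has no mass on the boundary of $\Mb_{0,P}$, and it vanishes if $|P|<d+3$. For the partition into singletons, it is the restriction of $T$ to $\M_{0,n}$. Note that the pairing of $T_\Gamma$ with a cohomology class depends only on the restriction of that class to $\Mb_\Gamma$.

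Put $\nu_S(T)=[T]\cdot\pi_S^*\kappa_d$, with $\nu_S=0$ if $|S|<3$. Define $\nu_S(T_P)$ in the same way on $\Mb_{0,P}$, by remembering the blocks that meet $S$. Recall from \cite{AC96} that $\kappa_d$ restricts on a stratum to the sum of the classes $\kappa_d$ of the factors, and that
\begin{equation}\label{eq:kappa}
\kappa_d=\pi^*\kappa_d+\psi_i^d
\end{equation}
if $\pi$ forgets the point $i$. The first fact gives
\begin{equation}\label{eq:add}
\nu_S(T)=\sum_P\nu_S(T_P).
\end{equation}
Since $\psi_i$ is base point free, the second shows that $\nu_S(T_P)$ is nonnegative and nondecreasing in $S$. If $|J|=d+3$, then $\nu_J$ is the degree over $\Mb_{0,J}$.

\begin{proposition}\label{prop:key}
Let $W$ be a $d$-dimensional subvariety fixed pointwise by $g\in S_n$, and let $T$ be a current with class proportional to $[W]$. If $T_P\ne0$, then exactly one of the following holds.
\begin{enumerate}
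\item $g$ permutes the blocks of $P$, and $T_P$ is concentrated on the $g$-fixed locus of $\M_{0,P}$.
\item There are blocks $Y,X,X'$ of $P$, not necessarily distinct, and a sign such that
\begin{equation}\label{eq:cover}
[n]=Y\cup g^{\pm1}(X\cup X').
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The cases exclude each other because $|P|\ge5$. For a quadruple $S$, let $\lambda_S$ be the pullback of the class of a point of $\Mb_{0,S}$. Then $\lambda_S^2=0$ and $\lambda_{gS}|_W=\lambda_S|_W$, so $[T]\cdot\lambda_S\lambda_{gS}=0$. Let $\omega$ be a K\"ahler form on $\Mb_{0,P}$. The numbers $[T_\Gamma]\cdot\lambda_S\lambda_{gS}\,\pi_P^*[\omega]^{d-2}$ are nonnegative and have sum zero, so they all vanish. If $S$ and $gS$ each meet four blocks of $P$, it follows that
\[
\int T_P\wedge\omega_S\wedge\omega_{gS}\wedge\omega^{d-2}=0,
\]
where $\omega_S$ is the pullback of the Fubini--Study form by the cross-ratio of $S$. The form $\omega_S\wedge\omega_{gS}\wedge\omega^{d-2}$ is nonnegative on complex $d$-planes. It vanishes only on those where the two cross-ratios have dependent differentials.

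Thus at $T_P$-almost every $x\in\M_{0,P}$ there is a $d$-dimensional space $V$ of tangent vectors on which $\delta^x_S\wedge\delta^x_{gS}=0$ for all $S$. Here we view $(x,V)$ as an infinitesimal family on $[n]$ of rank $d+3$, whose fibers are the blocks of $P$. Apply Lemma \ref{lem:web} to $x$ and $y=x\circ g$. Its second alternative is (2). If (2) fails, then $x\circ g$ is projectively equivalent to $x$ for almost every $x$, which gives (1).
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $Z$ be a component of $\Mzn^G$ of dimension $d\ge2$. If $W$ is a $d$-dimensional subvariety meeting $\M_{0,n}$ and $[Z]-\epsilon[W]\in\PEff_d(\Mzn)$ with $\epsilon>0$, then $W$ is a component of $\Mzn^G$.
\end{corollary}

\begin{proof}
There is a current $T\ge\epsilon W$ in the class $[Z]$. For the partition into singletons, \eqref{eq:cover} is impossible. So every $g\in G$ fixes $W$ pointwise.
\end{proof}

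\section{Cyclic group cases}\label{sec:cyc}

In this section we show that a symmetry of $W$ survives on at least one vertex part of any current in its class.

\begin{lemma}\label{lem:mu}
Let $W$ be a subvariety of dimension $d\ge2$ which meets $\M_{0,n}$ and is fixed pointwise by $g\ne1$. There are an orbit $A$ of $g$ and a union $B$ of $d$ other orbits such that
\[
\mu:=\sum_{A'\subset A}(-1)^{|A'|}\nu_{B\cup A'}
\]
is positive on $W$, and $\nu_{A\cup b}(W)=0$ for all $b\in B$.
\end{lemma}

\begin{proof}
Let $r$ be the order of $g$. Over a finite cover of an open subset of $W$, the free orbits are at the points $\zeta^kt_i$, where $\zeta$ is a primitive $r$-th root of unity. We can number the orbits so that the ratios $y_i=t_i/t_0$, $1\le i\le d$, are algebraically independent. Let $A$ be orbit $0$ and let $B$ be the union of orbits $1,\dots,d$. Then $\pi_{A\cup B*}[W]$ is a positive multiple of the cycle parametrized by $(y_1,\dots,y_d)\in(\CC^*)^d$, counted with the degree of the parametrization. We compute on this cycle. For dimension reasons $\nu_B=0$ and $\nu_{A\cup b}=0$.

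For $a\in A\setminus A'$, formula \eqref{eq:kappa} identifies $\nu_{B\cup A'\cup a}-\nu_{B\cup A'}$ with the degree of $\psi_a^d$. Scale so that $a$ is at $1$. The class $\psi_a$ defines Kapranov's morphism (\cite{Kap93}), which records the numbers $1/(z-1)$, for the other marked points $z$, up to a common translation and scaling. The closure $C\subset\CC^r$ of the curve
\[
y\longmapsto\big(1/(\zeta^ky-1)\big)_{0\le k<r}
\]
is an affine rational normal curve of degree $r$. So the points of $B$ sweep out the smooth variety $Q=C^d\subset\CC^{rd}$, of degree $r^d$.

Let $L$ be the line spanned by $(1,\dots,1)$. It meets $Q$ only at $(-1,\dots,-1)$ and $(0,\dots,0)$, where all $y_i$ are $0$ or all are $\infty$. It is not tangent to $Q$ there, since the tangent directions of $C$ are $(\zeta^{\pm k})_k$. The closures of $L$ and $Q$ do not meet at infinity, because only one coordinate is unbounded along each end of $C$.

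If $A'=\emptyset$, Kapranov's map is the projection of $Q$ from $L$, and the degree is $r^d-2$. Each point of $A'$ adds a constant coordinate different from $0$ and $-1$. So the map is a projection from a point outside $Q$ if $|A'|=1$, and a linear embedding if $|A'|\ge2$. In both cases the degree is $r^d$. Hence $\nu_{B\cup A'}=|A'|r^d-2$ for $A'\ne\emptyset$, and as $r\ge2$ we get $\mu=2$.
\end{proof}

\begin{proposition}\label{prop:survive}
Let $W$ and $g$ be as in Lemma \ref{lem:mu}, and let $T\ne0$ be a current with class proportional to $[W]$. There is a partition $P$ with $T_P\ne0$ whose blocks are permuted nontrivially by $g$.
\end{proposition}

\begin{proof}
By \eqref{eq:add} there is a $P$ with $\mu(T_P)>0$. It has three properties.
\begin{itemize}
\item No block meets both $A$ and $B$. Otherwise, adding or removing an element of $A$ in that block would cancel the terms of $\mu(T_P)$ in pairs.
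\item No block contains $A$. Otherwise $\mu(T_P)=\nu_B(T_P)-\nu_{B\cup A}(T_P)\le0$.
\item No block contains $B$. Otherwise $\nu_{B\cup A'}(T_P)\le\nu_{A\cup b}(T_P)\le\nu_{A\cup b}(T)=0$ for all $A'$, so $\mu(T_P)=0$.
\end{itemize}
Since $A$ and $B$ are $g$-invariant, the translates of blocks by $g^{\pm1}$ have the same properties. At least four such sets are needed to cover $A\cup B$, so \eqref{eq:cover} fails and $g$ permutes the blocks. It does so nontrivially, as it is transitive on $A$.
\end{proof}

\begin{theorem}\label{thm:strata}
Let $W\subset\Mzn$ be a subvariety of dimension $d\ge2$ which meets $\M_{0,n}$ and is fixed pointwise by some $g\ne1$. Then $[W]$ is not a nonnegative real combination of classes of boundary strata.
\end{theorem}

\begin{proof}
Let $T$ be such a combination. Every nonzero $T_P$ is a multiple of the whole space $\Mb_{0,P}$, with $|P|=d+3\ge5$. By Propositions \ref{prop:key} and \ref{prop:survive}, one of these spaces is fixed pointwise by a nontrivial permutation of $P$. But by \eqref{eq:dim} the fixed locus has dimension at most $|P|/2-1<|P|-3$.
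\end{proof}

\begin{definition}
A component $Z$ of $\Mzn^G$ is \emph{strongly rigid} if every current with class proportional to $[Z]$ is a combination of components of $\Mzn^G$.
\end{definition}

A strongly rigid component spans an extremal ray of $\PEff_d(\Mzn)$. Indeed, write $[Z]$ as the sum of two pseudoeffective classes and represent them by currents. Both currents are supported on $\Mzn^G$, so both classes are multiples of $[Z]$ by Lemma \ref{lem:galois}.

\begin{lemma}\label{lem:crit}
Let $G\ne1$ have no two isomorphic non-free orbits, and let $Z$ be a component of $\Mzn^G$ of dimension $d\ge2$. Suppose that every current $T\ne0$ with class proportional to $[Z]$ has a vertex part $T_P\ne0$ such that $G$ permutes the blocks of $P$ faithfully. Then $Z$ is strongly rigid.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}, $T_P$ is supported on $\Mb_{0,P}^G$, which therefore has dimension at least $d$. By \eqref{eq:dim}, $G$ has at least as many free orbits on $P$ as on $[n]$. So the equivariant surjection $[n]\to P$ maps the free orbits bijectively to distinct free orbits. Any other label has a maximal cyclic stabilizer, and its block has a cyclic stabilizer, so the two stabilizers agree. Thus each non-free orbit is isomorphic to its image, and by hypothesis these images are distinct.

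Hence $P$ is the partition into singletons. We have shown that the restriction $T_P$ of $T$ to $\M_{0,n}$ is a nonzero combination of components of $\Mzn^G$. By Lemma \ref{lem:galois}, the class of $T-T_P$ is again proportional to $[Z]$. This current has no mass on $\M_{0,n}$, so it must be zero.
\end{proof}

\begin{corollary}\label{cor:cyclic}
If $G\neq1$ is cyclic and satisfies $(*)$, then every component of $\Mzn^G$ of dimension at least two is strongly rigid.
\end{corollary}

\begin{proof}
A nontrivial action of a group of prime order is faithful. Apply Proposition \ref{prop:survive} and Lemma \ref{lem:crit}.
\end{proof}

\section{Dihedral and polyhedral group cases}\label{sec:dih}

In this section $G$ is not cyclic, $Z$ is a component of $\Mzn^G$ of dimension $d=m\ge2$, and $T\ne0$ is a current with class proportional to $[Z]$. For $T_P\ne0$, let $K_P\le G$ be the subgroup which permutes the blocks of $P$. By Proposition \ref{prop:key}, $T_P$ is supported on $\Mb_{0,P}^{K_P}$, so this locus has dimension at least $m$. Every $g\in G\setminus K_P$ satisfies \eqref{eq:cover}.

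\subsection{Two lemmas on subgroups}

\begin{lemma}\label{lem:pole}
Suppose that $h\in K_P$ acts nontrivially on $P$, that $[n]=Y\cup g(X\cup X')$ for blocks $Y,X,X'$, and that $ghg^{-1}\in K_P$. Then $ghg^{-1}$ fixes the block $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, $h$ has at least $m+1\ge3$ orbits on $P$. One of them contains neither $X$ nor $X'$; let $O$ be the union of its blocks. Then $gO$ is a nonempty subset of $Y$ invariant under $ghg^{-1}$.
\end{proof}

Let $H\le G$ be non-cyclic, let $a_1,\dots,a_m$ represent the free $G$-orbits, and put $U=H\{a_1,\dots,a_m\}$. Then $H$ acts freely on $U$, and $\pi_U(Z)$ is an $m$-dimensional component of $\Mb_{0,U}^H$.

\begin{lemma}\label{lem:transfer}
Suppose that $\pi_U(Z)$ is strongly rigid. If $J\subset U$ has size $m+3$ and $\nu_J(T_P)>0$, then the elements of $U$ lie in distinct blocks, $H\le K_P$, and $H$ acts faithfully on $P$. Such $J$ and $P$ exist.
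\end{lemma}

\begin{proof}
There is a tree $\Gamma$ with $\pi_{J*}T_\Gamma\ne0$ and with a vertex $v$ such that $P_v=P$ separates the elements of $J$. Then $\pi_{U*}T_\Gamma\ne0$. By hypothesis $\pi_{U*}T$ has no mass on the boundary, so $\pi_U(\M_\Gamma)$ is the interior stratum. Thus some vertex separates the elements of $U$, and it can only be $v$. For $g\in H$, the three sets in \eqref{eq:cover} each contain at most one element of $U$, so they do not cover it. Hence $H\le K_P$, and $H$ is faithful on $P$ because it is faithful on $U$. Existence follows from \eqref{eq:add}, since $\nu_J(Z)>0$ for some $J\subset U$ of size $m+3$.
\end{proof}

\subsection{Free actions of dihedral groups}

\begin{proposition}\label{prop:dihedral}
If $G\cong D_k$, $k\ge2$, acts freely on $[n]$, then $Z$ is strongly rigid.
\end{proposition}

\begin{proof}
Let $R=\langle g\rangle$ be the rotation subgroup, of order $k$, and let $s\in G\setminus R$.

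\smallskip
\emph{Step 1. There is a $P_0$ with $T_{P_0}\ne0$ and $K_{P_0}=G$, on which $G$ acts through a non-cyclic quotient.}
Proposition \ref{prop:survive} gives $P_0$ on which $R$ acts nontrivially. By \eqref{eq:dim}, there are $R$-orbits $O_0,\dots,O_m\subset[n]$ whose images in $P_0$ are distinct orbits of size at least two. Two of them lie in the same $G$-orbit, say $O_1=sO_0$.

Suppose that $s\notin K_{P_0}$, so that $[n]=Y\cup s(X\cup X')$. By Lemma \ref{lem:pole}, $R$ fixes $Y$, so $Y$ is disjoint from the $s$-invariant set $O_0\cup O_1$. This set therefore lies in $X\cup X'$. But it meets at least four blocks. Hence $K_{P_0}=G$. As $G$ has at most $m$ orbits on $P_0$, formula \eqref{eq:dim} shows that its image is not cyclic.

If $k$ is prime, the action on $P_0$ is faithful, and Lemma \ref{lem:crit} finishes the proof. From now on we may use the proposition for prime $k$.

\smallskip
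\emph{Step 2. An inequality between degrees.}
Fix representatives $a_1,\dots,a_m$ of the $G$-orbits. For $1\ne u\in R$ and $a\in Ga_1$, put
\[
J(u,a)=\{a,sa,ua,sua,a_2,\dots,a_m\}.
\]
Let $h\in R$ have prime order, and let $H=\langle h,s\rangle$. We claim that for every $P$,
\begin{equation}\label{eq:ineq}
\nu_{J(h,a_1)}(T_P)+\nu_{J(h,ga_1)}(T_P)\le2\,\nu_{J(g,a_1)}(T_P).
\end{equation}
We will use two cross-ratios. That of $(t,1/t,\zeta t,1/(\zeta t))$, for $\zeta\ne0,1$, is $(1-\zeta)^2t^2/(\zeta t^2-1)^2$, of degree $4$ in $t$. That of $(t,1/t,0,\infty)$ has degree $2$.

We may assume that $\nu_{J(h,a)}(T_P)>0$, where $\{a,a'\}=\{a_1,ga_1\}$. By Lemma \ref{lem:transfer} and the prime case, $H\le K_P$ acts faithfully on $P$, and $P$ separates $H\{a,a_2,\dots,a_m\}$. On each component of $\Mb_{0,P}^{K_P}$, choose a coordinate in which $R\cap K_P$ acts by multiplications and $s$ acts by $z\mapsto1/z$. Let $t_1,\dots,t_m$ be the positions of $a,a_2,\dots,a_m$.

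Suppose that $K_P=G$. Then $\Mb_{0,P}^G$ has dimension $m$, and $T_P$ is a combination of its components. On each of them, the maps from $(t_1,\dots,t_m)$ to the three spaces $\Mb_{0,J}$ in \eqref{eq:ineq} have degree $4$. So \eqref{eq:ineq} is an equality.

Suppose that $K_P\ne G$, so that $g\notin K_P$. For any $u\in G\setminus K_P$ we have $[n]=Y\cup u^{\pm1}(X\cup X')$. As $\langle h\rangle$ is normal, Lemma \ref{lem:pole} shows that $h$ fixes $Y$. So $Y$ and $sY$ are the two $h$-fixed blocks, and they sit at $0$ and $\infty$. Their complement $E\subset[n]$ is $K_P$-invariant, is independent of $u$, and contains at least three blocks. The covering gives $|X\cup X'|\ge|Y|+|E|$, which is possible only if $\{X,X'\}=\{Y,sY\}$. Then $u^{\pm1}E\subset Y$. Consequently
\[
E\cap uE=\emptyset\qquad\text{for all }u\in G\setminus K_P.
\]
Since $a,a_2,\dots,a_m\in E$, it follows that $E=K_P\{a,a_2,\dots,a_m\}$ and $a'\notin E$. Thus $\Mb_{0,P}^{K_P}$ again has dimension $m$, and $T_P$ is a combination of components parametrized by $(t_1,\dots,t_m)$. On them, $a'$ and $sa'$ sit at $0$ and $\infty$, and $ha'$ is in the block of $a'$. The degrees for $J(h,a)$, $J(h,a')$ and $J(g,a_1)$ are therefore $4$, $0$ and $2$. This proves \eqref{eq:ineq}.

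\smallskip
\emph{Step 3. Conclusion.}
The three degrees in \eqref{eq:ineq} are equal on $Z$, by the same computation. So by \eqref{eq:add}, equality holds in \eqref{eq:ineq} for every $P$. Now $T_{P_0}$ is a nonzero combination of components of $\Mb_{0,P_0}^G$, on which $g$ acts by $z\mapsto\zeta z$ with $\zeta\ne1$ and $s$ by $z\mapsto1/z$. Hence the right side of \eqref{eq:ineq} is positive for $P_0$. Then so is the left side, which means that $h$ acts nontrivially on $P_0$.

This holds for all $h\in R$ of prime order, so $R$ acts faithfully on $P_0$. The image of $G$ is not cyclic, so $G$ acts faithfully too. Apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:noncyclic}
If $G$ is not cyclic and satisfies $(*)$, then every component of $\Mzn^G$ of dimension at least two is strongly rigid.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:crit}. For dihedral $G$, it follows from Proposition \ref{prop:dihedral} and Lemma \ref{lem:transfer} with $H=G$.

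Otherwise let $H\cong D_2$ be the Klein four-group inside a subgroup $A_4\le G$. The same two results give $T_P\ne0$ such that $H\le K_P$ acts faithfully on $P$. If an element outside $K_P$ normalized $H$, then by Lemma \ref{lem:pole} all of $H$ would fix a block. This is impossible, as stabilizers of points of $\PP^1$ are cyclic. So $K_P$ contains the normalizer of $H$.

For $A_4$ and $S_4$ we get $K_P=G$. The action is faithful, because every nontrivial normal subgroup contains $H$. For $A_5$, we get a faithful action of $A_4$ on $P$. All orbits of $A_4$ on $\PP^1$ have at least four points, so every block has at most $n/4$ elements. Then \eqref{eq:cover} cannot hold. Hence $K_P=G$, and the action is faithful because $A_5$ is simple.
\end{proof}

\section{Breaking fixed loci in positive characteristic}\label{sec:break}

Let $p$ be a prime and $\Bbbk=\overline{\mathbb F}_p$. Let $\cO\subset\CC$ be the strict henselization, at a prime over $p$, of the ring of integers of a sufficiently large number field. The space $\Mzn$ is smooth and projective over $\ZZ$, and Keel's description of its Chow ring holds in every characteristic. So specialization (\cite[Section 20.3]{Ful98}) identifies numerical classes over $\CC$ and over $\Bbbk$, compatibly with products and with pushforward by maps defined over $\ZZ$. Call a cycle over $\Bbbk$ \emph{liftable} if its class is that of an effective $\QQ$-cycle over $\CC$.

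The specialization of a $G$-fixed subvariety is $G$-fixed. If $\M_\Gamma$ contains a $G$-fixed point, then $G$ acts on $\Gamma$, and the fixed locus is
\begin{equation}\label{eq:prod}
\M_\Gamma^G\cong\prod_v\M_{0,P_v}^{G_v}.
\end{equation}
Here $v$ runs over representatives of the orbits of vertices, and $G_v$ is the stabilizer of $v$. This identification is the restriction of a map $\prod_v\Mb_{0,P_v}\to\Mb_\Gamma$ defined over $\ZZ$.

\subsection{Cyclic groups}

A cyclic group acting on $\PP^1_\Bbbk$ acts trivially, or through a nontrivial group of order prime to $p$ with two fixed points (the \emph{tame} case), or through a group of order $p$ with one fixed point (the \emph{wild} case). In the last two cases all other orbits of the image are free. If there are $m$ free orbits of marked points, a nonempty fixed locus in the interior has dimension $m-1$, as before.

\begin{lemma}\label{lem:count}
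Let a cyclic group $G\ne1$ act on $[n]$ with $m$ free orbits, $j\le3$ fixed points, and no other orbits. Over $\Bbbk$, every $\M_\Gamma^G$ has dimension at most $m-1$ if $j\le2$, and at most $m$ if $j=3$. If $|G|=p$, $j\le1$ and $\Gamma$ has an edge, the dimension is less than $m-1$.
\end{lemma}

\begin{proof}
Root $\Gamma$ at a fixed leg if $j\ge1$. If $j=0$, root it at a fixed vertex, or at the midpoint of an invariant edge if no vertex is fixed. Let $c_v$ be the number of $G_v$-orbits of flags at $v$ pointing away from the root. Counting in the quotient tree, the sum of $c_v-1$ over representatives $v$ is $m-1$ if $j=0$, and $m+j-2$ otherwise.

The factor at $v$ in \eqref{eq:prod} has dimension at most $c_v-1$. The inequality is strict if $G_v$ fixes a flag pointing away from the root, and in particular if $G_v$ acts trivially on the flags. If $j\ge2$, this happens at the vertex carrying a second fixed leg. If $|G|=p$ and there is an edge, then either $G$ fixes both of its flags, or one of its ends has trivial stabilizer. In both cases one of the inequalities is strict.
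\end{proof}

\begin{lemma}\label{lem:lift}
If $G\le S_n$ is cyclic, then over $\Bbbk$ the closure of every component of $\M_{0,n}^G$ is liftable.
\end{lemma}

\begin{proof}
If $p\nmid|G|$, the fixed scheme of $G$ in $\Mzn$ is smooth over $\cO$ (\cite[Proposition 3.4]{Edi92}). It is also proper, so each component of its special fiber lifts. In the wild case a generator acts by $z\mapsto z+1$, so $\M_{0,n}^G$ is irreducible. Take a component of the fixed locus of the same group over $\CC$. By Lemma \ref{lem:count}, no component of its specialization lies in the boundary. So the specialization is a positive multiple of the closure of $\M_{0,n}^G$.
\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{prop:break}
If $G$ does not satisfy $(*)$, then every component $Z$ of $\Mzn^G$ is numerically equivalent to an effective $\QQ$-cycle supported on the boundary.
\end{proposition}

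\begin{proof}
If $G$ is cyclic, let $p$ be a prime dividing $|G|$. If not, then the two fixed points of some maximal cyclic subgroup lie in different orbits. So $G=D_k$ with $k$ odd, and we take $p=2$, or $G=A_4$, and we take $p=3$. In all cases $\M_{0,n}^G$ is empty over $\Bbbk$, because an element of $\PGL_2(\Bbbk)$ of order divisible by $p$ has order $p$ and only one fixed point.

Let $\Theta$ be a component of the specialization of $Z$. Its generic point lies in $\M_\Gamma^G$ for a tree $\Gamma$ with at least one edge. It suffices to show that, under \eqref{eq:prod}, $\Theta$ is a product of liftable subvarieties. Its class is then represented over $\CC$ by an effective $\QQ$-cycle on $\Mb_\Gamma$.

If $G$ is cyclic, Lemma \ref{lem:count} gives $\dim\M_\Gamma^G\le m-1=\dim\Theta$. So $\Theta$ is the closure of a component of \eqref{eq:prod}, and Lemma \ref{lem:lift} applies.

In the other two cases, choose a coordinate in which the non-free orbits $\Sigma_1,\Sigma_2,\Sigma_3\subset\PP^1$ are as follows.
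\begin{center}
\begin{tabular}{lll}
$G$&$\Sigma_1,\Sigma_2$&$\Sigma_3$\\ \hline
$D_k$&$z^k=\pm1$&$\{0,\infty\}$\\
$A_4$&$z^4\pm2\sqrt{-3}\,z^2+1=0$&$\{0,\infty,\pm1,\pm\sqrt{-1}\}$
\end{tabular}
\end{center}
Both $\Sigma_1$ and $\Sigma_2$ are marked. Modulo $p$, the points of $\Sigma_1\cup\Sigma_3$ remain distinct, $\Sigma_2$ collides with $\Sigma_1$, and $\rho$ reduces to a faithful action with no other non-free orbits. Hence the curve given by the generic point of $\Theta$ has a $G$-invariant central component on which the marked points of $\Sigma_1\cup\Sigma_3$ are attached at their reductions. The group acts on it by the reduction of $\rho$.

Let $f$ represent an orbit of flags at the central vertex, and suppose that $m_f$ free orbits of $[n]$ lie over this orbit. We count the parameters for the position of $f$ and for the branch attached there.
\begin{itemize}
\item If $f$ has trivial stabilizer, there is $1=m_f$ parameter when $f$ is a leg, and there are at most $1+(m_f-2)$ when $f$ is a node.
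\item Otherwise the position of $f$ is determined. If $f$ is a node, Lemma \ref{lem:count} applies to the branch and the cyclic stabilizer of $f$. It gives at most $m_f$ parameters if the branch carries points of both $\Sigma_1$ and $\Sigma_2$, and at most $m_f-1$ if not.
\end{itemize}
The total is at most $\sum m_f=m=\dim\Theta$. So $\Theta$ is a product of closures of components of fixed loci of cyclic groups, which are liftable, and of the irreducible variety $\Omega$ obtained by moving the free orbits of flags on the central component.

It remains to lift $\Omega$. Let $Z'$ be the component over $\CC$ given by $\rho$, with the same free orbits as $\Omega$, in which $\Sigma_1$ is marked, $\Sigma_2$ is not, and $\Sigma_3$ is marked if its reduction carries flags in $\Omega$. Label these points by the corresponding flags. The same count applies to the specialization of $Z'$, but now any node makes the total smaller than $\dim Z'$. So the specialization of $Z'$ is a positive multiple of $\Omega$.
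\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $G\ne1$ and let $Z$ be a component of $\Mzn^G$ of dimension $d\ge2$. The following are equivalent.
\begin{enumerate}
\item $G$ satisfies $(*)$.
\item $Z$ is strongly rigid.
\item $[Z]$ spans an extremal ray of $\PEff_d(\Mzn)$.
\item $[Z]$ spans an extremal ray of $\Eff_d(\Mzn)$.
\item $Z$ is not numerically equivalent to an effective $\QQ$-cycle supported on the boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:cyclic} and Theorem \ref{thm:noncyclic} give $(1)\Rightarrow(2)$. We saw $(2)\Rightarrow(3)$ in Section \ref{sec:cyc}, and $(3)\Rightarrow(4)$ is clear. Lemma \ref{lem:notprop} gives $(4)\Rightarrow(5)$, and Proposition \ref{prop:break} gives $(5)\Rightarrow(1)$.
\end{proof}

\end{document}
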